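\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.7cm,right=2.7cm]{geometry}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
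\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\bg}{\mathbf g}
\newcommand{\be}{\mathbf e}
\newcommand{\cC}{\mathcal C}

\title{Generic bases of skew-symmetrizable cluster algebras from division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define Caldero--Chapoton functions for species with potential whose vertices carry arbitrary division algebras over the field $\mathbb C((u_1))\cdots((u_r))$. Their coefficients are iterated motivic Serre invariants of quiver Grassmannians. We prove that these functions compute cluster variables and that, for full-rank coefficients and in the presence of a reddening sequence, the generic ones form a basis of the upper cluster algebra containing all cluster monomials. The construction applies to both Langlands dual foldings of a quiver by a finite abelian group. It also applies to every exchange matrix whose symmetrizer satisfies a parity condition, for instance consists of squares. Among these matrices are some that no mutable species of commutative fields can realize.
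\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The formula of Caldero and Chapoton \cite{CC} attaches a Laurent polynomial to a quiver representation by taking Euler characteristics of its Grassmannians of submodules. On suitable rigid modules it returns cluster monomials, and on generic modules it returns a basis. Generic bases were introduced by Dupont \cite{Dup} and developed by Geiss, Leclerc and Schr\"oer \cite{GLS12} and by Plamondon \cite{Pla}. Qin \cite{Qin} proved that they exist for every skew-symmetric upper cluster algebra of full rank with a reddening sequence.

In this paper we study the same question for a skew-symmetrizable matrix $B$. Geiss, Leclerc and Schr\"oer \cite{GLS18} proposed a formula for acyclic $B$ using locally free modules over truncated polynomial rings. Mou and Su \cite{MS} proved it in affine type and obtained generic bases there. Fei \cite{Fei} then went beyond the acyclic case by placing finite field extensions of $\mathbb C((u))$ at the vertices and replacing Euler characteristics with traces of monodromy. Commutative fields have a built-in limitation, observed by Geuenich and Labardini-Fragoso \cite{GL}: the opposite arrows created by a mutation may carry different Galois twists, and then no potential cancels them.

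We allow noncommutative division algebras at the vertices, as Dlab and Ringel \cite{DR} did for hereditary algebras. This removes the obstruction for many matrices. We consider the following two conditions.
\begin{itemize}
\item[(U)] $B$ or $-B^{T}$ has an unfolding by a finite abelian group (Definition \ref{def:unfolding}).
\item[(P)] There are positive integers $d_1,\dots,d_n$ with $d_ib_{ij}=-d_jb_{ji}$ such that, for every prime $p$ and every odd number $\nu$, at most one $d_i$ has $p$-adic valuation $\nu$.
\end{itemize}
Condition (U) holds for all acyclic matrices and for the matrices of unipotent cells in symmetrizable Kac--Moody groups treated by Demonet \cite{Dem}. Condition (P) involves only the symmetrizer, so nothing has to be checked along mutations. It holds for the strongly primitive matrices of Labardini-Fragoso and Zelevinsky \cite{LZ}, for their Langlands duals, for all matrices of size at most three, and whenever the $d_i$ are squares.

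With noncommutative division algebras, cohomological invariants no longer give the right coefficients. If $\Delta$ is a quaternion algebra, the variety of $\Delta$-lines in $\Delta^2$ must count as $2$. It is a form of $\Gr(2,4)$, and its Euler characteristic and all traces of Galois elements on its cohomology are $6$. We therefore work over the higher local field
\[
K_r=\mathbb C((u_1))\cdots((u_r))
\]
and apply the motivic Serre invariant of Loeser--Sebag \cite{LS} and Nicaise \cite{Nic} once for each variable. The result is an integer $\chi_K(X)$ for every variety $X$ over $K=K_r$, which behaves like an Euler characteristic of the set $X(K)$ of rational points.

Our first main result is a Caldero--Chapoton formula. A \emph{realization} of $B$ is a $2$-Calabi--Yau category with cluster-tilting objects $T_t=\bigoplus_iT_{i;t}$ whose exchange triangles follow the mutations of $B$ (Definition \ref{def:realization}). An object $N$ has an index $\bg(N)\in\mathbb Z^n$ and a module $H(N)=\Hom(T_{t_0},\Sigma N)$.

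\begin{theorem}[Corollary \ref{cor:existence} and Theorem \ref{thm:cc}]\label{thm:intro cc}
Suppose that $B$ has a reddening sequence and satisfies \textup{(U)} or \textup{(P)}. Then $B$ has a realization over $K=K_r$ for some $r$. In any such realization, the cluster variable $x_{i;t}$ has $\bg$-vector $\bg(N)$ and $F$-polynomial
\[
F_N=\sum_{\be\in\mathbb N^n}\chi_K\bigl(\Gr_\be(H(N))\bigr)\,y^\be,\qquad\text{where }N=T_{i;t}.
\]
\end{theorem}

Next let $\widetilde B$ be an $m\times n$ matrix of full rank extending $B$, and let $\hat y_j=\prod_{i=1}^mx_i^{b_{ij}}$. For $\tilde\bg\in\mathbb Z^m$ with principal part $\bg\in\mathbb Z^n$, put $X_{\tilde\bg}=x^{\tilde\bg}F_N(\hat y)$, where $N$ is a generic object of index $\bg$ (Definition \ref{def:generic}). Our second main result is the following.

\begin{theorem}[Corollary \ref{cor:existence} and Theorem \ref{thm:basis}]\label{thm:intro basis}
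Suppose that $B$ has a reddening sequence and satisfies \textup{(U)} or \textup{(P)}. Then
\[
\{X_{\tilde\bg}\mid\tilde\bg\in\mathbb Z^m\}
\]
is a $\mathbb Z$-basis of the upper cluster algebra $\mathcal U(\widetilde B)$, and it contains all cluster monomials. The same holds for every $B$ with a reddening sequence that has a realization over some $K_r$.
\end{theorem}

For $r=0$ this is the basis of Plamondon and Qin. For $r=1$ all division algebras are commutative and $\chi_K$ is the trace of monodromy \cite{Nic}, which is the setting of Fei \cite{Fei}, the work closest to ours. The new cases have $r\geq2$. Example \ref{ex:seven} gives a matrix covered by Theorems \ref{thm:intro cc} and \ref{thm:intro basis} such that neither it nor its Langlands dual comes from a mutable species of commutative fields. We do not reach all skew-symmetrizable matrices. Also, the basis elements that are not cluster monomials can depend on choices; see Remark \ref{rem:choices}.

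The proofs rest on a recurrence under change of the base seed, following Derksen, Weyman and Zelevinsky \cite{DWZ2}, and on Qin's criterion for a family of pointed elements to be a basis. The strategy is the same as in \cite{MS}. Plamondon's theorem \cite{Pla} on the mutation of generic objects assumes an algebraically closed field, and we replace it by a convexity argument (Proposition \ref{prop:general}). Other cluster characters in the skew-symmetrizable case are due to Demonet \cite{Dem}, who identifies variables along orbits, and to Rupel \cite{Rup}, who counts points over finite fields. Grabowski and Pressland \cite{GP} study cluster characters over ground fields that are assumed to admit an Euler--Poincar\'e characteristic.

The paper is organized as follows. In Section \ref{sec:species} we construct species for the matrices satisfying (U) or (P). The invariant $\chi_K$ is defined in Section \ref{sec:measure}. Section \ref{sec:cluster} recalls cluster algebras and turns species into realizations. The recurrence and the Caldero--Chapoton formula are proved in Section \ref{sec:cc}, and the generic bases are constructed in Section \ref{sec:bases}.

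\section{Species over higher local fields}\label{sec:species}

All fields have characteristic zero. We write $I=\{1,\dots,n\}$ and $[a]_+=\max(a,0)$.

\subsection{Unfoldings}

Let $Q$ be a finite quiver without loops or $2$-cycles. Let $a_{vw}$ be the number of arrows $v\to w$ minus the number of arrows $w\to v$. Suppose that a finite group $G$ permutes the vertices and preserves the matrix $(a_{vw})$, with orbits $O_i$ for $i\in I$. Call $(Q,G)$ \emph{admissible} if, for all $i,j\in I$, the entries of the block $A_{ij}=(a_{vw})_{v\in O_i,w\in O_j}$ are all nonnegative or all nonpositive. In particular $A_{kk}=0$, so the mutations at the vertices of $O_k$ commute. Their composite is the \emph{orbit mutation} at $k$, and it produces another $G$-invariant quiver.

Given positive integers $m_i$, define
\begin{equation}\label{eq:fold}
b_{ij}=\frac{m_j}{m_i}\sum_{w\in O_j}a_{vw}\qquad(v\in O_i).
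\end{equation}

\begin{lemma}\label{lem:orbit mutation}
If $(Q,G)$ is admissible, then orbit mutation at $k$ changes the matrix \eqref{eq:fold} by the matrix mutation $\mu_k$, and the diagonal blocks remain zero.
\end{lemma}

\begin{proof}
The entries in the rows and columns of $O_k$ change sign. For $v\in O_i$ and $w\in O_j$ with $i,j\ne k$, the entry $a_{vw}$ increases by $\sum_{z\in O_k}\sgn(a_{vz})[a_{vz}a_{zw}]_+$. By admissibility this is zero if $i=j$. For the same reason, its sum over $w\in O_j$ multiplied by $m_j/m_i$ is $\sgn(b_{ik})[b_{ik}b_{kj}]_+$.
\end{proof}

\begin{definition}\label{def:unfolding}
The pair $(Q,G)$ is \emph{mutable} if it is admissible and stays so under every sequence of orbit mutations. In that case it is an \emph{unfolding} of the matrix \eqref{eq:fold} with all $m_i=1$.
\end{definition}

Taking column sums of the blocks instead of row sums replaces this matrix by its negative transpose, its Langlands dual. Condition (U) does not depend on the convention.

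\subsection{Species and their quivers}

A \emph{species} over a field $K$ consists of finite-dimensional division $K$-algebras $D_i$ for $i\in I$ and finite-dimensional $D_i$-$D_j$-bimodules $M_{ij}$ on which $K$ acts centrally. We require that $M_{ij}=0$ or $M_{ji}=0$ for all $i,j$. With $d_i=\dim_KD_i$, its \emph{exchange matrix} is
\[
b_{ij}=(\dim_KM_{ij}-\dim_KM_{ji})/d_i.
\]

Choose a finite Galois extension $L/K$ such that
\[
D_i\otimes_KL\cong\prod_{v\in O_i}\mathrm{Mat}_{m_i}(L)\qquad\text{for all }i.
\]
Then $d_i=|O_i|m_i^2$, and $G=\Gal(L/K)$ acts transitively on each $O_i$. Let $Q$ be the quiver with vertex set $\bigsqcup_iO_i$ in which the number of arrows from $v\in O_i$ to $w\in O_j$ is the multiplicity of the simple $(v,w)$-bimodule in $M_{ij}\otimes_KL$. That simple bimodule has dimension $m_im_j$, so the exchange matrix is given by \eqref{eq:fold}. We call the species \emph{mutable} if $(Q,G)$ is mutable.

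\subsection{Two constructions}

Let $K=K_{2s}$ and let $N_1,\dots,N_s$ be positive integers. Let $\Delta(N_1,\dots,N_s)$ be the $K$-algebra generated by $\xi_1,\dots,\xi_{2s}$ with relations
\[
\xi_{2l-1}^{N_l}=u_{2l-1},\qquad\xi_{2l}^{N_l}=u_{2l},\qquad\xi_{2l}\xi_{2l-1}=e^{2\pi\sqrt{-1}/N_l}\,\xi_{2l-1}\xi_{2l},
\]
all other pairs of generators commuting. It is a tensor product of symbol algebras, hence central simple of degree $N_1\cdots N_s$. It is a classical example of a division algebra; see \cite{TW}. Indeed, its elements are iterated Laurent series in the $\xi_a$, and the leading term of a product is the product of the leading terms.

\begin{proposition}\label{prop:U}
If $B$ satisfies \textup{(U)}, then it is the exchange matrix of a mutable species over some $K_r$.
\end{proposition}

\begin{proof}
Let $(Q,G)$ be mutable with $G\cong\prod_{l=1}^s\mathbb Z/N_l$. Put $K=K_{2s}$ and $\Delta=\Delta(N_1,\dots,N_s)$. The subfield $L=K(\xi_1,\xi_3,\dots,\xi_{2s-1})$ of $\Delta$ is maximal, and it is Galois over $K$ with group $G$. Number the arrows from $v$ to $w$ by $1,\dots,a_{vw}$, and let $G$ act on the arrows preserving these numbers. Then $G$ acts semilinearly on the algebra $L^{Q_0}$ and on the bimodule $L^{Q_1}$. By Galois descent the invariants form a species with quiver $Q$ whose vertex algebras are subfields $Z_i\subseteq L$ of degree $|O_i|$. Here all $m_i=1$, so the exchange matrix consists of the row sums of the blocks.

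Now tensor the vertex algebras and the bimodules with $\Delta$ over $K$. By the double centralizer theorem,
\[
Z_i\otimes_K\Delta\cong\mathrm{Mat}_{|O_i|}(D_i),
\]
where $D_i$ is the centralizer of $Z_i$ in $\Delta$. This is a division algebra with centre $Z_i$ and degree $|G|/|O_i|$. Morita equivalence gives a species with vertex algebras $D_i$. Since $L$ splits $\Delta$, it has the same pair $(Q,G)$, but now $m_i=|G|/|O_i|$. By \eqref{eq:fold} its exchange matrix consists of the column sums of the blocks. Thus both foldings of $(Q,G)$ occur.
\end{proof}

\begin{proposition}\label{prop:P}
If $B$ satisfies \textup{(P)}, then it is the exchange matrix of a mutable species over some $K_r$.
\end{proposition}

\begin{proof}
Let $d=\lcm(d_1,\dots,d_n)$ and let $v_p$ be the $p$-adic valuation. Take an algebra $\Delta$ as above with one pair of generators $(\xi_{p,\nu},\xi_{p,\nu+1})$, of order $N_l=p$, for each prime $p$ and each odd $\nu\leq v_p(d)$. For $c\mid d$, let $\Delta_c$ be the subalgebra generated by the $\xi_{p,\nu}$ with $1\le\nu\leq v_p(c)$. It is a division algebra of dimension $c$, and $\Delta_c\subseteq\Delta_{c'}$ when $c\mid c'$. Put
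\[
D_i=\Delta_{d_i},\qquad M_{ij}=\bigl(\Delta_{\lcm(d_i,d_j)}\bigr)^{\oplus\, d_i[b_{ij}]_+/\lcm(d_i,d_j)}.
\]
The exponent is an integer because $d_ib_{ij}=-d_jb_{ji}$. This species has exchange matrix $B$.

The centre $Z_i$ of $D_i$ is generated by the elements $\xi_{p,v_p(d_i)}$ for which $v_p(d_i)$ is odd. By (P), different vertices use disjoint sets of these elements. Hence $Z_i\otimes_KZ_j$ is a field for $i\ne j$, which means that $G$ is transitive on $O_i\times O_j$. So every $G$-invariant quiver on $\bigsqcup_iO_i$ has constant off-diagonal blocks, and it is admissible as soon as its diagonal blocks vanish. By Lemma \ref{lem:orbit mutation} and induction, $(Q,G)$ is mutable.
\end{proof}

\begin{remark}
Condition (P) clearly holds if the $d_i$ are pairwise coprime or are all squares. If $-B^T$ has a symmetrizer with pairwise coprime entries $c_i$, then $d_i=(c_1\cdots c_n)^2/c_i$ satisfies (P) for $B$. If $n\leq3$, then for each prime $p$ at most one valuation is repeated, and we can make it even by multiplying all $d_i$ by $p$ if necessary.
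\end{remark}

\begin{example}\label{ex:seven}
The matrix
\[
B=\begin{bmatrix}
0&2&-1&-1&-1&-1&-2\\
-2&0&1&1&1&1&2\\
1&-1&0&0&0&0&0\\
1&-1&0&0&0&0&0\\
1&-1&0&0&0&0&0\\
2&-2&0&0&0&0&0\\
1&-1&0&0&0&0&0
\end{bmatrix}
\]
satisfies (P) with $(d_i)=(4,4,4,4,4,2,8)$. We claim that it has no unfolding by any finite group. Suppose that it has one. For $j\in\{3,4,5\}$ the blocks $A_{2j}$ and $A_{j1}$ have all row and column sums equal to $1$, so $P_j=A_{2j}A_{j1}$ is a permutation matrix. After orbit mutations at two different indices $j,j'\in\{3,4,5\}$, the block $(2,1)$ becomes $A_{21}+P_j+P_{j'}$. Its row sums vanish, so it is zero by admissibility. Hence $P_3=P_4=P_5$ and $A_{21}=-2P_3$. Mutating at $6$ instead gives $A_{26}A_{61}=2P_3$ in the same way. But $A_{26}$ has row sums $1$ and $A_{61}$ has column sums $1$, so the entries of their product are at most $1$. This is a contradiction.

Passing to $-B^T$ only interchanges the indices $6$ and $7$. A mutable species of commutative fields has all $m_i=1$ and so gives an unfolding. Therefore neither $B$ nor $-B^T$ is the exchange matrix of such a species. We show in Example \ref{ex:reddening} that $B$ has a reddening sequence.
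\end{example}

\section{Euler measures}\label{sec:measure}

\subsection{Iterated Serre invariants}

A \emph{variety} over $K$ is a reduced separated $K$-scheme of finite type. We call it \emph{pointless} if it has no $K$-point. Let $K_0(\Var_K)$ be the Grothendieck ring of varieties.

\begin{definition}
An \emph{Euler measure} on $K$ is a ring homomorphism $\chi_K\colon K_0(\Var_K)\to\mathbb Z$ such that $\chi_K(\mathbb A^1)=1$ and $\chi_K(X)=0$ for every pointless variety $X$.
\end{definition}

The topological Euler characteristic is an Euler measure on $\mathbb C$. To pass to Laurent series we use the following extension of the motivic Serre invariant \cite{LS} to all varieties.

\begin{theorem}[{\cite[Theorem 5.4]{Nic}}]\label{thm:nicaise}
Let $F$ be a field of characteristic zero and $K=F((u))$. There is a unique ring homomorphism
\[
S\colon K_0(\Var_K)\longrightarrow K_0(\Var_F)/([\mathbb A^1]-1)
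\]
that sends a smooth proper variety to the class of the special fibre of any of its weak N\'eron models.
\end{theorem}

Here a weak N\'eron model of $X$ is a smooth separated $F[[u]]$-scheme of finite type with generic fibre $X$, to which all points of $X$ over finite unramified extensions of $K$ extend.

\begin{proposition}\label{prop:measure}
If $\chi_F$ is an Euler measure on $F$, then $\chi_K=\chi_F\circ S$ is an Euler measure on $K=F((u))$. In particular every $K_r$ has an Euler measure.
\end{proposition}

\begin{proof}
The projective line has good reduction, so $\chi_K(\mathbb P^1)=2$ and $\chi_K(\mathbb A^1)=1$. Let $X$ be pointless. If $X$ is smooth and proper, Hensel's lemma shows that the special fibre of a weak N\'eron model is pointless, and so $\chi_K(X)=0$.

In general we use induction on $\dim X$. After removing a closed subvariety of smaller dimension and taking components, we may assume that $X$ is smooth, affine and irreducible. Choose a smooth projective compactification $\overline X$. If it had a $K$-point, then by the implicit function theorem its $K$-points would be Zariski dense, and $X$ would have one. So $\overline X$ and $\overline X\setminus X$ are pointless. The first has measure zero by the previous paragraph, and the second by induction.
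\end{proof}

From now on $K_r$ carries this measure. An automorphism of $\mathbb C$ acts on $K_r$ coefficientwise. Conjugating a variety by it does not change $\chi_{K_r}$, because it respects weak N\'eron models and preserves the Euler characteristics of complex varieties.

\subsection{Grassmannians over a division algebra}

Let $K$ be a field with an Euler measure, and let $D$ be a division $K$-algebra of finite dimension $d$.

\begin{lemma}\label{lem:bundle}
Let $a,b$ be integers and let $\mathcal V$ be a vector bundle of rank $bd$ on a variety $Y$, with an action of $D$. Let $X\to Y$ be the variety of $D$-stable subspaces of dimension $ad$ in the fibres of $\mathcal V$. Then
\[
\chi_K(X)=\binom ba\chi_K(Y).
\]
\end{lemma}

\begin{proof}
Suppose first that $Y=\operatorname{Spec}K$, so that $\mathcal V=D^b$. Reduced echelon forms over $D$ define $\binom ba$ disjoint locally closed subvarieties of $X$, one for each set of pivots. Each is an affine space over $K$. Together they contain every $K$-point of $X$, because $D$ is a division algebra. Their complement is a finite disjoint union of pointless varieties, so $\chi_K(X)=\binom ba$.

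In general, by noetherian induction, it is enough to prove the formula over some nonempty open subset of an irreducible $Y$. If $Y$ is pointless, so is $X$, and both sides vanish. Otherwise fix $y\in Y(K)$. For $x\in D$, the trace of $x$ on $\mathcal V$ is a regular function on $Y$ that is algebraic over $K$. It generates a field that embeds in $K$ by evaluation at $y$, so it is constant. The fibre at $y$ is $D^b$. Hence the generic fibre of $\mathcal V$ has the same character as the free module of rank $b$ over the semisimple algebra $D\otimes_KK(Y)$, and it is therefore free. So $\mathcal V$ is the constant bundle with fibre $D^b$ over a dense open subset. Over that subset $X$ is a product, and the first case applies.
\end{proof}

\section{Cluster algebras}\label{sec:cluster}

\subsection{Pointed elements}

We use the notation of \cite{FZ}. Let $\widetilde B$ be an $m\times n$ integer matrix whose first $n$ rows form $B$. Let $\mathbb T_n$ be the $n$-regular tree with edges labelled by $I$ and root $t_0$. Mutations attach to each $t\in\mathbb T_n$ a matrix $\widetilde B_t=(b^t_{ij})$ and variables $x_{1;t},\dots,x_{m;t}$. Put $\hat y_{j;t}=\prod_ix_{i;t}^{b_{ij}^t}$. The \emph{upper cluster algebra} is
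\[
\mathcal U(\widetilde B)=\bigcap_{t\in\mathbb T_n}\mathbb Z[x_{1;t}^{\pm1},\dots,x_{m;t}^{\pm1}].
\]

Whenever we consider an edge labelled $k$ between $t$ and $t'$, we omit $t$ from the notation and use primes for $t'$. The variables $\hat y$ then obey the rule
\begin{equation}\label{eq:y}
y_k'=y_k^{-1},\qquad y_j'=y_jy_k^{[b_{kj}]_+}(1+y_k)^{-b_{kj}}\quad(j\neq k).
\end{equation}
The \emph{tropical mutation} of a vector in $\mathbb Z^n$ or $\mathbb Z^m$ is
\begin{equation}\label{eq:g}
g_k'=-g_k,\qquad g_i'=g_i+[b_{ik}]_+[g_k]_+-[-b_{ik}]_+[-g_k]_+\quad(i\ne k).
\end{equation}
The tropical mutations in the two directions along an edge are inverse to each other. The exchange relation reads $x_k'=x_k^{-1}(1+\hat y_k)\prod_ix_i^{[-b_{ik}]_+}$. It gives, for $\tilde\bg\in\mathbb Z^m$,
\begin{equation}\label{eq:monomial}
x^{\tilde\bg}(1+\hat y_k)^{[-g_k]_+}=(x')^{\tilde\bg'}(1+\hat y_k')^{[g_k]_+}.
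\end{equation}

Starting from $\tilde\bg_{t_0}=\tilde\bg$, the rule \eqref{eq:g} defines a vector $\tilde\bg_t$ for every $t$. An element $X$ is \emph{pointed at $\tilde\bg$ in all seeds} if for each $t$ we have $X=x_t^{\tilde\bg_t}F_t(\hat y_t)$ for a polynomial $F_t\in\mathbb Z[y_1,\dots,y_n]$ with constant term $1$. Such an element lies in $\mathcal U(\widetilde B)$.

A mutation sequence is \emph{reddening} if all $\mathbf c$-vectors at its end are nonpositive. The existence of one is equivalent to injective-reachability in the sense of \cite{Qin}.

\begin{theorem}[{\cite[Theorem 1.2.1(1)]{Qin}}]\label{thm:qin}
Suppose that $\widetilde B$ has full rank and that $B$ has a reddening sequence. If $X_{\tilde\bg}$ is pointed at $\tilde\bg$ in all seeds for each $\tilde\bg\in\mathbb Z^m$, then these elements form a $\mathbb Z$-basis of $\mathcal U(\widetilde B)$ containing all cluster monomials.
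\end{theorem}

By sign-coherence of $\mathbf c$-vectors \cite{GHKK}, a frozen row $\theta$ with positive entries mutates to $\theta C_t$, where $C_t$ is the matrix of $\mathbf c$-vectors. So a sequence is reddening if and only if it turns one, or equivalently every, positive frozen row into a negative one.

\begin{example}\label{ex:reddening}
We continue Example \ref{ex:seven}. The matrix has two distinguished indices $(p,q)=(1,2)$ with $b_{pq}=2=-b_{qp}$. The other indices $j$, which we call arms, are pairwise unconnected and satisfy $b_{qj}=-b_{pj}=r_j$ and $b_{jp}=-b_{jq}=s_j$, with $r_js_j\in\{1,2\}$. Consider a frozen row with $\theta_p=\theta_q=\theta_j=1$ for some arm $j$. A direct computation gives the following.
\begin{enumerate}
\item If $r_js_j=1$, mutate at $j,p,q$ in this order. The matrix has the same shape, with $(j,p,q)$ in the roles of $(p,q,j)$.
\item If $r_js_j=2$, mutate at $j,p,q,j,q$ in this order. The matrix is unchanged.
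\end{enumerate}
In both cases the frozen row ends with value $1$ at the two distinguished indices and $-(2r_j+1)$ at the arm just treated, and it is unchanged at the other arms. Start with $\theta=(1,\dots,1)$ and treat every arm once. Then mutate at the current $q$ and $p$. Each of these two mutations adds $r_j$ at the arm $j$, so the final row is $(-1,\dots,-1)$. Hence the sequence is reddening.
\end{example}

\subsection{Realizations}

In a Krull--Schmidt category, a \emph{sink map} of an indecomposable object $X$ is a radical morphism to $X$ through which every radical morphism to $X$ factors. A \emph{source map} is defined dually.

\begin{definition}\label{def:realization}
A \emph{realization} of $B$ over $K$ is a Hom-finite Krull--Schmidt $2$-Calabi--Yau triangulated $K$-category $\cC$, together with basic cluster-tilting objects $T_t=\bigoplus_{i\in I}T_{i;t}$ for $t\in\mathbb T_n$, with indecomposable summands $T_{i;t}$, such that the following hold.
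\begin{enumerate}
\item The dimension $d_i$ of the division algebra $\End(T_{i;t})/\rad$ does not depend on $t$, and $d_ib_{ij}=-d_jb_{ji}$.
\item Along an edge labelled $k$ we have $T_j'=T_j$ for $j\neq k$, and there are triangles
\begin{equation}\label{eq:triangles}
T_k'\to E\to T_k\to\Sigma T_k',\qquad T_k\to E'\to T_k'\to\Sigma T_k,
\end{equation}
where $E=\bigoplus_jT_j^{[b_{jk}]_+}$ and $E'=\bigoplus_jT_j^{[-b_{jk}]_+}$. The maps $E\to T_k$ and $T_k\to E'$ are sink and source maps in $\add T$. The maps $E'\to T_k'$ and $T_k'\to E$ are sink and source maps in $\add T'$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:realization}
If $B$ has a reddening sequence and is the exchange matrix of a mutable species over an uncountable field $K$, then $B$ has a realization over $K$.
\end{proposition}

\begin{proof}
Let $L$, $Q$, $O_i$ and $m_i$ be attached to the species as in Section \ref{sec:species}. Consider a frozen row $(\theta_w)$ for $Q$ that is constant on orbits, and put $\theta_j=m_j\sum_{w\in O_j}\theta_w$. By \eqref{eq:fold} and admissibility, orbit mutations of $(\theta_w)$ induce mutations of the frozen row $(\theta_j)$ for $B$. Hence a reddening sequence for $B$ lifts to one for $Q$.

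\emph{The potential.} Let $R=\prod_iD_i$ and $M=\bigoplus_{i,j}M_{ij}$. After extending scalars to $L$, the completed tensor algebra of $M$ over $R$ is Morita equivalent to the completed path algebra of $Q$. Passing to the quotient by commutators is compatible with both operations. So in each degree the potentials of the species form a $K$-structure on the space of potentials of $Q$ up to cyclic equivalence. By \cite[Corollary 7.4]{DWZ1}, a potential of $Q$ is nondegenerate if countably many nonzero polynomials in its coefficients do not vanish. Choose a potential of the species whose coordinates are algebraically independent over a countable field containing the coefficients of these polynomials. It gives a nondegenerate potential $W$ of $Q$. Since $Q$ has a reddening sequence, the Jacobian algebra of $(Q,W)$ is finite-dimensional \cite{BDP,KD}.

\emph{The category.} The complete Ginzburg dg algebra $\Gamma$ of a potential is defined over any separable base such as $R$, and it is $3$-Calabi--Yau \cite{VdB}. Its extension $\Gamma\otimes_KL$ is Morita equivalent to the Ginzburg dg algebra of $(Q,W)$, so $H^0\Gamma$ is finite-dimensional. Let $\cC$ be the quotient of the perfect derived category of $\Gamma$ by the objects with finite-dimensional total cohomology. By Amiot's theorem \cite{Ami}, in the form of \cite[Appendix]{KY}, it is Hom-finite and $2$-Calabi--Yau, and $\Gamma$ is a cluster-tilting object with endomorphism algebra $H^0\Gamma$. Passing to the idempotent completion if necessary, we take $\cC$ to be Krull--Schmidt. Let $T_{i;t_0}$ be the summand of $\Gamma$ given by the unit of $D_i$.

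Extension and restriction of scalars preserve perfect objects and finite-dimensionality. They therefore induce adjoint functors between $\cC$ and the cluster category $\cC(Q,W)$, and adjunction gives
\begin{equation}\label{eq:base change}
\Hom(X_L,Y_L)=\Hom(X,Y)\otimes_KL.
\end{equation}
Since $L/K$ is separable, the same identity holds for radicals. The restriction of $X_L$ is $X^{[L:K]}$. Hence $X_L\cong Y_L$ implies $X\cong Y$, and $X$ is cluster-tilting if $X_L$ is.

\emph{Mutations.} Orbit mutations define cluster-tilting objects $U_t=\bigoplus_vU_{v;t}$ of $\cC(Q,W)$. As $W$ is nondegenerate, the quiver of $U_t$ is the corresponding mutation $Q_t$ of $Q$ \cite{KY}. We choose conventions so that arrows $v\to w$ correspond to irreducible maps $U_{v;t}\to U_{w;t}$. We construct indecomposable objects $T_{i;t}$ with
\[
(T_{i;t})_L\cong\bigoplus_{v\in O_i}U_{v;t}^{m_i}
\]
by induction on the distance from $t_0$. Given $T=T_t$ and $k\in I$, put $\overline T=\bigoplus_{j\neq k}T_j$. Complete a minimal right $\add\overline T$-approximation of $T_k$ to a triangle $T_k'\to E\to T_k\to\Sigma T_k'$. Minimal approximations are preserved by \eqref{eq:base change}, and $Q_t$ has no arrows inside $O_k$. So over $L$ this triangle is the sum, over $v\in O_k$, of $m_k$ copies of the exchange triangle ending in $U_v$. Thus $(T_k')_L$ has the required form. In particular $T_k'$ has no summand in $\add\overline T$, and $\overline T\oplus T_k'$ is cluster-tilting. The triangle then identifies the endomorphism rings of $T_k$ and $T_k'$ modulo maps factoring through $\add\overline T$. Hence $T_k'$ is indecomposable.

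For $w\in O_j$, the multiplicity of $T_j$ in $E$ is $\frac{m_k}{m_j}\sum_{v\in O_k}[a_{wv}]_+$, which equals $[b_{jk}]_+$ by Lemma \ref{lem:orbit mutation}. Dually, the cone of a minimal left $\add\overline T$-approximation $T_k\to E'$ has the same extension to $L$ as $T_k'$, so it is isomorphic to $T_k'$. This gives both triangles \eqref{eq:triangles}. The sink and source properties hold over $L$, hence over $K$ by \eqref{eq:base change}. Finally, $\End(T_{i;t})/\rad$ has dimension $|O_i|m_i^2=d_i$.
\end{proof}

Together with Propositions \ref{prop:U} and \ref{prop:P}, this gives the following.

\begin{corollary}\label{cor:existence}
If $B$ has a reddening sequence and satisfies \textup{(U)} or \textup{(P)}, then it has a realization over some $K_r$.
\end{corollary}

\section{Caldero--Chapoton functions}\label{sec:cc}

In this section $K$ is a field with an Euler measure, $\overline K$ is an algebraic closure, and $\cC$ is a realization of $B$ over $K$.

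\subsection{\texorpdfstring{Indices and $F$-polynomials}{Indices and F-polynomials}}

Fix $t\in\mathbb T_n$ and write $T=T_t$. Every $N\in\cC$ lies in a triangle
\begin{equation}\label{eq:presentation}
T^-\xrightarrow{\ f\ }T^+\longrightarrow N\longrightarrow\Sigma T^-\qquad\text{with }T^\pm\in\add T;
\end{equation}
see \cite{KR}. The \emph{index} $\bg_t(N)=[T^+]-[T^-]\in\mathbb Z^n$ records the multiplicities of the $T_i$ and does not depend on the triangle. We can choose $f$ in the radical, and we then call the triangle \emph{minimal}.

Let $H=\Hom(-,\Sigma N)$, and let $H_t(N)$ be its restriction to $\add T$. We regard it as a module over $\End(T)$. By the $2$-Calabi--Yau property, $\Hom(-,\Sigma^2T_i)$ restricts to the injective hull of the simple module at $i$. Since $T$ is rigid, we have an exact sequence
\begin{equation}\label{eq:copresentation}
0\longrightarrow H_t(N)\longrightarrow\Hom(T,\Sigma^2T^-)\xrightarrow{\ \nu f\ }\Hom(T,\Sigma^2T^+),
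\end{equation}
where $\nu f$ is induced by $\Sigma^2f$.

The \emph{rank vector} of a submodule $U\subseteq H_t(N)\otimes_K\overline K$ is $(\dim U(T_i)/d_i)_{i\in I}\in\mathbb Q^n$. If $U$ is defined over $K$, this is its vector of composition multiplicities, so it is integral. Let $\Gr_\be(H_t(N))$ be the projective $K$-variety of submodules with rank vector $\be$.

\begin{definition}
The \emph{$F$-polynomial} of $N$ at $t$ is
\[
F_{N;t}=\sum_{\be\in\mathbb N^n}\chi_K\bigl(\Gr_\be(H_t(N))\bigr)\,y^\be\in\mathbb Z[y_1,\dots,y_n].
\]
For $\tilde\bg\in\mathbb Z^m$ with principal part $\bg_{t_0}(N)$, the \emph{Caldero--Chapoton function} is $X_{N,\tilde\bg}=x^{\tilde\bg}F_{N;t_0}(\hat y)$.
\end{definition}

The constant term of $F_{N;t}$ is $1$.

\subsection{Recurrence under mutations}\label{subsec:recurrence}

Fix an edge labelled $k$ between $t$ and $t'$, and put $\overline T=\bigoplus_{j\ne k}T_j$. Applying $H$ to \eqref{eq:triangles} gives maps
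\[
H(E')\xrightarrow{\ \alpha\ }H(T_k)\xrightarrow{\ \beta\ }H(E),\qquad H(E)\xrightarrow{\ \alpha'\ }H(T_k')\xrightarrow{\ \beta'\ }H(E'),
\]
which satisfy
\begin{equation}\label{eq:exact}
\im\beta=\ker\alpha',\qquad\im\beta'=\ker\alpha.
\end{equation}
Put $h=\dim(\ker\beta)/d_k$ and $h'=\dim(\ker\beta')/d_k$. Interchanging $t$ and $t'$ interchanges $h$ and $h'$. The second part of the next lemma is the computation of Dehy and Keller \cite{DK}.

\begin{lemma}\label{lem:index}
Let $\bg=\bg_t(N)$.
\begin{enumerate}
\item In a minimal triangle \eqref{eq:presentation}, the multiplicities of $T_k$ in $T^-$ and $T^+$ are $h$ and $h'$ respectively. In particular $g_k=h'-h$.
\item If $hh'=0$, then $\bg_{t'}(N)$ is the tropical mutation of $\bg$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $E\to T_k$ is a sink map, $\ker\beta$ is the part at $k$ of the socle of $H_t(N)$. As $f$ is radical, $\nu f$ kills the socle of $\Hom(T,\Sigma^2T^-)$. The claim about $h$ follows from \eqref{eq:copresentation}. The second triangle in \eqref{eq:triangles} identifies $\ker\beta'$ with the cokernel of $\Hom(E',N)\to\Hom(T_k,N)$. Since $T_k\to E'$ is a source map, this is the part at $k$ of the top of $\Hom(T,N)$. That module has projective cover $\Hom(T,T^+)$, which gives the claim about $h'$.

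(2) Suppose that $h=0$. Then $T^-\in\add\overline T$ and $T^+=\overline T^+\oplus T_k^{h'}$ with $\overline T^+\in\add\overline T$. The map $f$ lifts along $\overline T^+\oplus E^{h'}\to T^+$, and the octahedral axiom gives a triangle
\[
T^-\oplus(T_k')^{h'}\longrightarrow\overline T^+\oplus E^{h'}\longrightarrow N\longrightarrow\ .
\]
Its index is \eqref{eq:g} with $g_k=h'$. If $h'=0$, write $T^-=\overline T^-\oplus T_k^h$. The dual argument gives a triangle $\overline T^-\oplus(E')^h\to T^+\oplus(T_k')^h\to N\to$, whose index is \eqref{eq:g} with $g_k=-h$.
\end{proof}

The modules $H_t(N)$ and $H_{t'}(N)$ have the same restriction $\overline H$ to $\add\overline T$. Let $\overline U\subseteq\overline H\otimes_K\overline K$ be a submodule with rank vector $\bar\be=(e_j)_{j\ne k}$. Since $d_jb_{jk}=-d_kb_{kj}$, we have
\[
\frac{\dim\overline U(E)}{d_k}=\ell(\bar\be)\coloneqq\sum_j[-b_{kj}]_+e_j,\qquad
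\frac{\dim\overline U(E')}{d_k}=\ell'(\bar\be)\coloneqq\sum_j[b_{kj}]_+e_j.
\]
The map $\beta\alpha$ is induced by a morphism in $\add\overline T$, so $\alpha(\overline U(E'))\subseteq\beta^{-1}(\overline U(E))$. By the sink and source properties, both spaces are stable under $\End(T_k)$, and its radical maps the larger into the smaller. For the same reason, the submodules of $H_t(N)\otimes_K\overline K$ restricting to $\overline U$ correspond to the $\End(T_k)$-stable subspaces between the two. The same holds at $t'$, with the spaces $\alpha'(\overline U(E))\subseteq(\beta')^{-1}(\overline U(E'))$.

Let $\rho\leq\sigma$ be the dimensions of the first two spaces divided by $d_k$, and let $\rho'\le\sigma'$ be those of the last two. By \eqref{eq:exact}, the kernel of $\alpha'$ on $\overline U(E)$ is $\overline U(E)\cap\im\beta$, which has dimension $(\sigma-h)d_k$. This and the symmetric statement give
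\begin{equation}\label{eq:endpoints}
\rho'=\ell(\bar\be)+h-\sigma,\qquad\sigma'=\ell'(\bar\be)+h'-\rho.
\end{equation}

The following recurrence is the analogue of \cite[Lemma 5.2]{DWZ2}.

\begin{proposition}\label{prop:recurrence}
For every $N\in\cC$, with $y'$ as in \eqref{eq:y}, we have
\[
(1+y_k)^{-h}F_{N;t}(y)=(1+y_k')^{-h'}F_{N;t'}(y').
\]
\end{proposition}

\begin{proof}
For integral $\bar\be$, divide the variety of submodules of $\overline H$ with rank vector $\bar\be$ into the locally closed subvarieties $Y$ on which $\rho$ and $\sigma$ are constant. By \eqref{eq:endpoints}, $\rho'$ and $\sigma'$ are constant on $Y$ as well. We compare the contributions of the preimages of $Y$ to the two $F$-polynomials.

If $Y$ is pointless, so are its preimages, and both contributions vanish. Otherwise $\rho,\sigma,\rho',\sigma'$ are integers. The spaces $\beta^{-1}(\overline U(E))/\alpha(\overline U(E'))$ form a vector bundle on $Y$ of rank $(\sigma-\rho)d_k$, with an action of the division algebra $\End(T_k)/\rad$. By Lemma \ref{lem:bundle}, the contribution to $F_{N;t}(y)$ is
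\[
\chi_K(Y)\,y^{\bar\be}\,y_k^{\rho}(1+y_k)^{\sigma-\rho}.
\]
In the same way, using \eqref{eq:y} and then \eqref{eq:endpoints}, the contribution to $F_{N;t'}(y')$ is
\begin{align*}
\chi_K(Y)\,(y')^{\bar\be}(y_k')^{\rho'}(1+y_k')^{\sigma'-\rho'}
&=\chi_K(Y)\,y^{\bar\be}\,y_k^{\ell'-\sigma'}(1+y_k)^{\ell-\ell'+\sigma'-\rho'}\\
&=\chi_K(Y)\,y^{\bar\be}\,y_k^{\rho-h'}(1+y_k)^{\sigma-\rho+h'-h}.
\end{align*}
This is the first contribution multiplied by $(1+y_k')^{h'}(1+y_k)^{-h}$.
\end{proof}

\subsection{General objects}

To iterate the recurrence we need $hh'=0$ along every edge. Let $\mathsf P_t(N)\subseteq\mathbb R^n$ be the convex hull of the rank vectors of all submodules of $H_t(N)\otimes_K\overline K$.

\begin{definition}
An object $N$ is \emph{general at $t$} if $\mathsf P_t(N)\subseteq\mathsf P_t(N_1)$ for every object $N_1$ with $\bg_t(N_1)=\bg_t(N)$.
\end{definition}

For $\bg\in\mathbb Z^n$, put
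\[
T^\pm=\bigoplus_iT_i^{[\pm g_i]_+},\qquad V_{\bg;t}=\Hom(T^-,T^+),
\]
and write $N_f$ for the cone of $f\in V_{\bg;t}$. It has index $\bg$ at $t$.

\begin{lemma}\label{lem:open}
\begin{enumerate}
\item The object $N_f$ is general at $t$ for all $f$ in a nonempty Zariski open subset of $V_{\bg;t}$.
\item If $N$ is general at $t$ with index $\bg$, then $h=[-g_k]_+$ and $h'=[g_k]_+$ along the edge at $t$ labelled $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a rank vector $\be$, the set $Z_\be$ of $f\in V_{\bg;t}\otimes_K\overline K$ such that $\ker\nu f$ has a submodule of rank $\be$ is closed, because Grassmannians are projective. It is also Galois stable, and it is nonempty for only finitely many $\be$. Remove those $Z_\be$ that are proper subsets. Since $K$ is infinite, the remaining open set has $K$-points. Let $f$ be one, and let $\be$ be the rank vector of a submodule of $H_t(N_f)\otimes_K\overline K$. Then $Z_\be$ is the whole space.

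Any $N_1$ of index $\bg$ is the cone of a map $f_1\colon T^-\oplus T''\to T^+\oplus T''$ with $T''\in\add T$. Over $\overline K$, the maps between these two objects with invertible component $T''\to T''$ form a dense open subset. Each of them is isomorphic to the direct sum of $\mathrm{id}_{T''}$ and an element of $V_{\bg;t}\otimes_K\overline K$. So the closed condition of having a submodule of rank $\be$ in the kernel holds on a dense subset, and hence for $f_1$. Thus $\be\in\mathsf P_t(N_1)$.

(2) The submodules supported at $k$ are those contained in $\ker\beta$. Since all rank vectors are nonnegative, $\mathsf P_t(N)$ meets the $k$-th coordinate axis in the segment $[0,h]$. Every $f\in V_{\bg;t}$ is radical, so for $N_f$ this segment has length $[-g_k]_+$ by Lemma \ref{lem:index}(1). Hence $h\leq[-g_k]_+$. The claim follows from $g_k=h'-h$ and $h,h'\geq0$.
\end{proof}

\begin{proposition}\label{prop:general}
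An object that is general at one vertex of $\mathbb T_n$ is general at every vertex.
\end{proposition}

\begin{proof}
Consider an edge labelled $k$ between $t$ and $t'$, and let $N$ be general at $t$ with index $\bg$. By Lemmas \ref{lem:open}(2) and \ref{lem:index}(2), its index at $t'$ is the tropical mutation $\bg'$. By Lemma \ref{lem:open}(1) there is an object $N_1$ that is general at $t'$ with index $\bg'$. The same two lemmas, applied at $t'$, show that $\bg_t(N_1)=\bg$ and that $N_1$ has the same numbers $h,h'$ as $N$. In particular $\mathsf P_t(N)\subseteq\mathsf P_t(N_1)$. It suffices to prove that $\mathsf P_{t'}(N)\subseteq\mathsf P_{t'}(N_1)$.

Write points of $\mathbb R^n$ as $(\bar\be,z)$, where $z$ is the $k$-th coordinate. We claim that for each $(\bar\be,z)\in\mathsf P_t(N_1)$, the polytope $\mathsf P_{t'}(N_1)$ contains points $(\bar\be,z^-)$ and $(\bar\be,z^+)$ with
\[
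z^-\leq\ell(\bar\be)+h-z,\qquad z^+\geq\ell'(\bar\be)+h'-z.
\]
If $(\bar\be,z)$ is the rank vector of a submodule, take the numbers $\rho\le z\le\sigma$ of its restriction to $\add\overline T$. Then $z^-=\rho'$ and $z^+=\sigma'$ work by \eqref{eq:endpoints}. The claim follows in general by taking convex combinations, because $\ell$ and $\ell'$ are linear.

Now let $(\bar\be,z')$ be the rank vector of a submodule of $H_{t'}(N)\otimes_K\overline K$, and let $\rho,\sigma,\rho',\sigma'$ be the numbers of its restriction to $\add\overline T$. The points $(\bar\be,\sigma)$ and $(\bar\be,\rho)$ lie in $\mathsf P_t(N)$, hence in $\mathsf P_t(N_1)$. Applying the claim to each of them and using \eqref{eq:endpoints}, we find points $(\bar\be,z^\pm)\in\mathsf P_{t'}(N_1)$ with
\[
z^-\leq\rho'\leq z'\leq\sigma'\leq z^+.
\]
By convexity $(\bar\be,z')\in\mathsf P_{t'}(N_1)$.
\end{proof}

From now on we simply call such an object \emph{general}.

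\begin{corollary}\label{cor:pointed}
If $N$ is general, then
\[
X_{N,\tilde\bg}=x_t^{\tilde\bg_t}F_{N;t}(\hat y_t)\qquad\text{for all }t\in\mathbb T_n,
\]
and $\tilde\bg_t$ has principal part $\bg_t(N)$. In particular $X_{N,\tilde\bg}$ is pointed at $\tilde\bg$ in all seeds.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:general} and Lemma \ref{lem:open}(2), we have $h=[-g_k]_+$ and $h'=[g_k]_+$ along every edge. Lemma \ref{lem:index}(2) gives the statement about indices. Multiplying the identity of Proposition \ref{prop:recurrence} by \eqref{eq:monomial} shows that $x_t^{\tilde\bg_t}F_{N;t}(\hat y_t)$ does not change along an edge.
\end{proof}

\subsection{Cluster variables as Caldero--Chapoton functions}

\begin{theorem}\label{thm:cc}
Let $t\in\mathbb T_n$ and $(a_i)\in\mathbb N^n$, and put $N=\bigoplus_iT_{i;t}^{a_i}$. Then $\bg_{t_0}(N)$ and $F_{N;t_0}$ are the $\bg$-vector and the $F$-polynomial of the cluster monomial $\prod_ix_{i;t}^{a_i}$.
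\end{theorem}

\begin{proof}
We have $H_t(N)=0$ and $\bg_t(N)=(a_i)$. So $\mathsf P_t(N)=\{0\}$, and $N$ is general. Take principal coefficients at $t_0$, and choose $\tilde\bg$ with $\tilde\bg_t=(a_1,\dots,a_n,0,\dots,0)$. Corollary \ref{cor:pointed} gives
\[
\prod_ix_{i;t}^{a_i}=x^{\tilde\bg}F_{N;t_0}(\hat y).
\]
By \cite[Corollary 6.3]{FZ}, the left side has an expression of the same form in terms of its $\bg$-vector and its $F$-polynomial, and the latter has constant term $1$ \cite{GHKK}. Such an expression is unique, because the $\hat y_j$ are algebraically independent monomials.
\end{proof}

\section{Generic bases}\label{sec:bases}

\subsection{\texorpdfstring{Generic $F$-polynomials}{Generic F-polynomials}}

Let $K=K_r$ and let $\cC$ be a realization of $B$ over $K$. Fix a $K$-basis of each space $\Hom(T_{i;t_0},T_{j;t_0})$. This gives a basis $f_1,\dots,f_s$ of $V_{\bg;t_0}$ for every $\bg\in\mathbb Z^n$. For $c\in\mathbb C^s$, let $N(c)$ be the cone of $\sum_ac_af_a$.

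\begin{lemma}\label{lem:generic}
There is a countable subfield $k_0\subset\mathbb C$ with the following property. For all $c\in\mathbb C^s$ whose coordinates are algebraically independent over $k_0$, the object $N(c)$ is general, and the polynomial $F_{N(c);t_0}$ is the same.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:open}(1) there is a nonzero polynomial $\delta$ over $K$ such that $N(c)$ is general when $\delta(c)\ne0$. Finitely many elements of $K$ suffice to write down $\delta$, the algebra $\End(T_{t_0})$, the two injective modules in \eqref{eq:copresentation}, and the maps $\nu f_a$. Each is an iterated Laurent series with countably many complex coefficients. Let $k_0$ be the field that these coefficients generate.

If $c$ is algebraically independent over $k_0$, then $\delta(c)\neq0$, as we see by taking the coefficient of a suitable monomial in $u_1,\dots,u_r$. Any two such tuples are related by an automorphism of $\mathbb C$ over $k_0$. By \eqref{eq:copresentation}, the corresponding Grassmannians are conjugate under the induced automorphism of $K$. So they have the same measure.
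\end{proof}

\begin{definition}\label{def:generic}
An object $N(c)$ as in Lemma \ref{lem:generic} is a \emph{generic object} of index $\bg$. Its $F$-polynomial at $t_0$ is denoted by $F_\bg$. For $\tilde\bg\in\mathbb Z^m$ with principal part $\bg$, the \emph{generic Caldero--Chapoton function} is $X_{\tilde\bg}=x^{\tilde\bg}F_\bg(\hat y)$.
\end{definition}

\subsection{The basis theorem}

\begin{theorem}\label{thm:basis}
Suppose that $B$ has a reddening sequence and a realization over $K_r$, and that $\widetilde B$ has full rank. Then $\{X_{\tilde\bg}\mid\tilde\bg\in\mathbb Z^m\}$ is a $\mathbb Z$-basis of $\mathcal U(\widetilde B)$ containing all cluster monomials.

More generally, the same conclusion holds for a realization over any field with an Euler measure, if for each $\bg\in\mathbb Z^n$ we use an arbitrary general object of index $\bg$.
\end{theorem}

\begin{proof}
General objects of each index exist by Lemma \ref{lem:open}(1), and generic objects are general by Lemma \ref{lem:generic}. By Corollary \ref{cor:pointed}, the function attached to $\tilde\bg$ is pointed at $\tilde\bg$ in all seeds. Now apply Theorem \ref{thm:qin}.
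\end{proof}

When the cluster algebra equals its upper cluster algebra, for example when $B$ is acyclic \cite{BFZ}, this is a basis of the cluster algebra itself.

\begin{example}
Let $B=\begin{bsmallmatrix}0&1\\-4&0\end{bsmallmatrix}$ and $(d_1,d_2)=(4,1)$. Proposition \ref{prop:P} gives $K=K_2$, the quaternion algebra $D_1=\Delta(2)$, and $D_2=K$. The quiver $Q$ is the Kronecker quiver. A module is a $K$-linear map from a $K$-vector space $H_2$ to a $D_1$-vector space $H_1$.

The module with $H_1=D_1^2$ and $H_2=0$ has $F$-polynomial $1+2y_1+y_1^2$. The middle coefficient is the measure of the form of $\Gr(2,4)$ from the introduction.

For $\bg=(-1,2)$, the generic module is an injective map $K^2\to D_1$. A nonzero submodule defined over $K$ contains $D_1$ and has an arbitrary subspace of $K^2$ at the vertex $2$. Hence
\[
F_\bg=1+y_1(1+y_2)^2,\qquad X_\bg=\frac{x_2^4+(1+x_1)^2}{x_1x_2^2}.
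\]
This is the element that Sherman and Zelevinsky \cite{SZ} attach to the minimal imaginary root.
\end{example}

\begin{remark}\label{rem:choices}
Two general objects with the same index can have different $F$-polynomials. For the Kronecker quiver over $K_1$, take the module given by the identity of $K_1^2$ and an endomorphism with distinct eigenvalues. Its Grassmannian of rank $(1,1)$ has measure $2$ if the eigenvalues lie in $K_1$, and measure $0$ otherwise. Writing $z$ for the function of the minimal imaginary root, the first choice gives the element $z^2$ of Dupont's basis \cite{Dup}. The second gives the element $z^2-2$ of the canonical basis of \cite{SZ}. Both choices are allowed in the second part of Theorem \ref{thm:basis}. We do not claim that $F_\bg$ is independent of the realization or of the $K$-bases fixed at the start of this section.
\end{remark}

\end{document}
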